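\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

\title{On Avdeev's description of extended weight monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{14M27, 14M17, 20G05}

\keywords{Spherical subgroup, extended weight monoid, spherical root, color}

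\begin{abstract}
Given a spherical subgroup $H$ of a simply connected semisimple complex algebraic group~$G$, a theorem of Avdeev recovers the free generators of the extended weight monoid of $G/H$ from a regular embedding of $H$ in a parabolic subgroup $P$ and the simple spherical roots of~$G/H$.
We give a short proof of this theorem that takes place in the factorial ring~$\CC[G]$.
The generators are found by restricting functions to the unipotent radical of~$P$.
The results of Luna and Foschi on colors, which the original proof quotes, are replaced by a computation with a Hessian and two elementary estimates for invariant valuations.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and algebraic groups considered below are complex.

Let $G$ be a simply connected semisimple group with a Borel subgroup~$B$, and let $H \subset G$ be a \textit{spherical} subgroup, which means that $B$ has an open orbit in~$G/H$.
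The biweights of the $(B \times H)$-semiinvariant regular functions on $G$ form the \textit{extended weight monoid} $\widehat\Lambda^+_G(G/H)$.
It records which simple $G$-modules occur in the sections of each homogeneous line bundle on~$G/H$; the multiplicities are at most one by~\cite{VK78}.
This monoid is free, and its generators correspond to the \textit{colors}, that is, the $B$-stable prime divisors of~$G/H$.

Computations for reductive $H$ go back to \cite{Kr, Avd10}, and connected solvable $H$ were treated in~\cite{AG}.
For arbitrary~$H$, Avdeev~\cite{Avd21} fixes a parabolic subgroup $P \supset H$ with $H_u \subset P_u$ and Levi subgroups $K \subset L$ of $H$ and~$P$.
He divides the generators into three families, which come from $G/P$, from $L/K$, and from $\mathfrak p_u/\mathfrak h_u$.
His main theorem \cite[Theorem~4.5]{Avd21} describes the third family through the other two and the simple spherical roots of~$G/H$.
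This reduces the computation of the monoid to that of the spherical roots, on which see~\cite{Avd26}.
Independently, Pezzini and van Pruijssen~\cite{PvP} obtained a different description, which starts from the homogeneous spherical datum of~$G/H$.

The original proof of Avdeev's theorem, the only one we know of, has two parts.
The first follows divisors, linearized line bundles, and their sections through three fibrations; see \cite[\S\S\,5.3--6.2]{Avd21}.
The second rests on the following quoted results for a simple root~$\alpha$; see \cite[\S\,5.1]{Avd21}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item
At most two colors are moved by~$\alpha$, and there are two exactly when $\alpha$ is a spherical root.
\item
In that case these two colors take the value $1$ on~$\alpha$, and all other colors are nonpositive on~$\alpha$.
\item
In that case the weight of each of the two colors contains the fundamental weight $\varpi_\alpha$ with coefficient~$1$.
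\end{enumerate}
Here (F1) and (F2) are due to Luna~\cite{Lu97, Lu01} and (F3) to Foschi~\cite{Fos}; all three come from localization of wonderful varieties.
Knop~\cite{Kn14} reproved Luna's results without the tables of wonderful varieties of rank two, using the subgroups of $\PGL_2$ and two kinds of localization of toroidal varieties.

Our aim is a short proof of the whole description, \cite[Theorems~4.1--4.3 and~4.5]{Avd21}, that assumes none of (F1)--(F3).
The first part is replaced by one observation: a semiinvariant that is regular on the open set $BP_uK \subset G$ amounts to its biweight together with its restriction to~$P_u$.
For the second part, we multiply the equations of all colors moved by~$\alpha$, form the Hessian of this product in the direction of~$\alpha$, and factor it in~$\CC[G]$.
The resulting identity of biweights contains all the numerical information in (F1)--(F3).
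Two direct estimates for invariant valuations then connect it with spherical roots.
Apart from textbook facts on algebraic groups and their representations, we use only the factoriality of $\CC[G]$ and the definition of spherical roots.
In particular, no equivariant embedding, local structure theorem, or classification enters the argument.

Several ingredients are borrowed.
The reduction to $\mathfrak p_u/\mathfrak h_u$ originates in the sphericity criterion of Brion and Panyushev~\cite{Br87, Pa94}, and our treatment of $BP_uK$ parallels that of the open $(B \times H)$-orbit in~\cite[Lemma~2.1.1]{Br07}.
Producing invariant valuations from curves is an idea of Luna and Vust~\cite{LV}.
The estimate in Proposition~\ref{prop_two} is a case of the familiar relation between valuations and products of simple submodules; see~\cite[\S\,5]{Kn91}.
The proof of the uniqueness assertion is a shortened form of Avdeev's.
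The Hessian is the classical covariant of a binary form, but we have not seen it applied to (F1)--(F3).

The plan of the text is the following.
Notation is listed in~\S\,\ref{sect_notation}, the setting is recalled in~\S\,\ref{sect_prelim}, and the theorems are formulated in~\S\,\ref{sect_main}.
The three propositions that replace (F1)--(F3) occupy~\S\,\ref{sect_tools}, and \S\,\ref{sect_proofs} completes the proof.
Two by-products are noted in~\S\,\ref{sect_remarks}.

\section{Notation and conventions}
\label{sect_notation}

Subgroups are closed but may be disconnected, and Gothic letters denote Lie algebras.
We largely keep the symbols of~\cite{Avd21}:

$\ZZ^+$, $\QQ^+$ are the nonnegative integers and rationals;

$N^0$, $N'$, $N_u$, $Z(N)$, $\mathfrak X(N)$ are the identity component, derived subgroup, unipotent radical, center, and additively written character group of a group~$N$;

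$V^{(N)}_\chi$ is the subspace of an $N$-module $V$ on which $N$ acts by the character~$\chi$;

$G$ is a simply connected semisimple group;

$B$, $B^-$ are opposite Borel subgroups of $G$ and $T = B \cap B^-$, so that $\mathfrak X(B) = \mathfrak X(T)$;

$\Pi$ is the set of simple roots defined by~$B$;

$\alpha^\vee$, $\varpi_\alpha$ are the coroot and the fundamental weight attached to $\alpha \in \Pi$;

$e_{\alpha}$, $e_{-\alpha}$ are root vectors with $[e_\alpha, e_{-\alpha}] = \alpha^\vee$;

$V_N(\lambda)$ is the simple module of highest weight $\lambda$ for a connected reductive group~$N$.

The group $G$ acts on $\CC(G)$ by $(gf)(x) = f(g^{-1}x)$, and $\mathfrak g$ acts by the corresponding derivations.
Both actions commute with right translations.

For a pair $\Omega = (\lambda, \chi)$ with $\lambda \in \mathfrak X(T)$ and a cocharacter $\gamma$ of~$T$, we write $\langle \Omega, \gamma \rangle$ for the natural pairing $\langle \lambda, \gamma \rangle$.
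Thus $\langle \Omega, \alpha^\vee \rangle$ is the coefficient of $\varpi_\alpha$ in~$\lambda$.

\section{Preliminaries}
\label{sect_prelim}

From now on, $H \subset G$ is a spherical subgroup.

\subsection{The extended weight monoid}

By a \textit{semiinvariant of biweight} $(\lambda, \chi) \in \mathfrak X(B) \times \mathfrak X(H)$ we mean a nonzero $f \in \CC(G)$ such that
\[
f(b^{-1}xh) = \lambda(b)\chi(h)f(x) \quad \text{for all } b \in B,\ h \in H.
\]
The biweights of the semiinvariants lying in $\CC[G]$ form the monoid $\widehat\Lambda^+ = \widehat\Lambda^+_G(G/H)$.
The decomposition $\CC[G] = \bigoplus_\lambda V_G(\lambda) \otimes V_G(\lambda)^*$ shows that
\begin{equation} \label{eqn_PW}
\widehat\Lambda^+_G(G/H) = \{ (\lambda, \chi) \mid \lambda \text{ is dominant and } [V_G(\lambda)^*]^{(H)}_\chi \ne 0 \}.
\end{equation}
Let $\Xi$ be the set of indecomposable elements of~$\widehat\Lambda^+$.
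We recall a standard fact with its proof; compare \cite[Lemme~6.2.2]{Lu01}.

\begin{lemma} \label{lemma_free}
The set $\Xi$ is finite and linearly independent over~$\ZZ$.
There are nonconstant, squarefree, pairwise coprime semiinvariants $f_\Omega \in \CC[G]$ of biweights $\Omega \in \Xi$ such that every semiinvariant is a scalar multiple of a Laurent monomial in the~$f_\Omega$.
\end{lemma}

\begin{proof}
The ring $\CC[G]$ is factorial and its units are constants~\cite{Pop}.
So a nonzero rational function is a semiinvariant if and only if its divisor is $(B \times H)$-stable.
Such a divisor involves only the finitely many prime divisors outside the open $(B \times H)$-orbit.
Group these into $(B \times H)$-orbits and choose an equation for the sum of each orbit.
Up to scalars, the semiinvariants are the Laurent monomials in these equations, and the regular ones are the ordinary monomials.
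A semiinvariant of biweight zero is constant, so the biweights of the equations are linearly independent and hence form~$\Xi$.
\end{proof}

\subsection{Spherical roots}

The \textit{weight lattice} of $G/H$ is $\Lambda = \{ \lambda \mid (\lambda, 0) \in \ZZ\Xi \}$.
For $\lambda \in \Lambda$ we define integers $\rho_\Omega(\lambda)$ and a function $f_\lambda \in \CC(G/H)$ by
\begin{equation} \label{eqn_rho}
(\lambda, 0) = \sum_{\Omega \in \Xi} \rho_\Omega(\lambda)\, \Omega, \qquad f_\lambda = \prod_{\Omega \in \Xi} f_\Omega^{\rho_\Omega(\lambda)}.
\end{equation}
An \textit{invariant valuation} is a $G$-invariant discrete $\QQ$-valued valuation $v$ of $\CC(G/H)$, possibly trivial, that vanishes on~$\CC^\times$.
The forms $\lambda \mapsto v(f_\lambda)$ fill a cone $\mathcal V \subset \Hom(\Lambda, \QQ)$.
The set $\Sigma$ of \textit{spherical roots} is the linearly independent set of primitive elements of $\Lambda$ for which $\mathcal V = \{ q \mid q(\sigma) \le 0 \text{ for all } \sigma \in \Sigma \}$; see~\cite{Br90}.
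By duality of polyhedral cones, for $\lambda \in \Lambda$ we have
\begin{equation} \label{eqn_Sigma}
\lambda \in \QQ^+\Sigma \iff v(f_\lambda) \le 0 \text{ for every invariant valuation } v.
\end{equation}

\subsection{The regular embedding}
\label{subsec_regular}

Let $H$ be \textit{regularly embedded} in a parabolic subgroup~$P$, that is, $H \subset P$ and $H_u \subset P_u$.
Let $K \subset L$ be Levi subgroups of $H$ and~$P$.
As in~\cite[\S\S\,3.5--3.6]{Avd21}, these groups are conjugated so that
\begin{equation} \label{eqn_position}
P \supset B^-, \qquad L \supset T, \qquad (\mathfrak b \cap \mathfrak l) + \mathfrak k = \mathfrak l.
\end{equation}
We identify $\mathfrak X(H)$ and $\mathfrak X(KP_u)$ with~$\mathfrak X(K)$.
Let $C = Z(L)^0$ and $K^\sharp = L' \cap CK$, so that $CK = CK^\sharp$.

Put $B_S = B \cap K$.
The restriction map $\iota \colon \mathfrak X(B) \to \mathfrak X(B_S)$ is surjective, because characters of $B_S$ factor through its image in the torus $B/B_u$.
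Let $\Gamma \subset \mathfrak X(B_S)$ be the monoid of weights of the $B_S$-eigenvectors in $\CC[\mathfrak p_u/\mathfrak h_u]$.

\begin{remark}
In~\cite{Avd21} it is further arranged that $T \cap B_S$ is a Levi subgroup of~$B_S$, so that $\mathfrak X(B_S) = \mathfrak X(T \cap B_S)$, and a reductive group $S \subset K$ with Borel subgroup $B_S^0$ is introduced.
The monoid $\Lambda^+_S(\mathfrak p_u/\mathfrak h_u)$ of that paper is by definition our~$\Gamma$.
We shall need neither $S$ nor the extra normalization.
\end{remark}

The group $K$ acts on $P_u/H_u$ by conjugation.
The next lemma is a weak form of \cite[Lemme~1.4]{Mon}.

\begin{lemma} \label{lemma_Gamma}
The weights of the $B_S$-eigenvectors in $\CC[P_u/H_u]$ are exactly the elements of~$\Gamma$.
\end{lemma}

\begin{proof}
The variety $P_u/H_u$ is smooth, irreducible, and affine.
The ideal $\mathfrak m$ of its base point satisfies $\bigcap \mathfrak m^n = 0$ and $\bigoplus \mathfrak m^n/\mathfrak m^{n+1} = \CC[\mathfrak p_u/\mathfrak h_u]$.
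The initial term of an eigenvector is an eigenvector of the same weight.
Conversely, eigenvectors lift from $\mathfrak m^n/\mathfrak m^{n+1}$ to~$\mathfrak m^n$, since $K$ is reductive and so the projection splits $K$-equivariantly.
\end{proof}

\section{Statement of the main results}
\label{sect_main}

We work in the setting of~\S\,\ref{subsec_regular}.
Let $\Pi_L \subset \Pi$ consist of the simple roots of~$L$.
For $\alpha \in \Pi \setminus \Pi_L$ the weight $\varpi_\alpha$ is a character of~$P$, and we set
\[
\Xi_1 = \{ (\varpi_\alpha, -\varpi_\alpha|_K) \mid \alpha \in \Pi \setminus \Pi_L \}.
\]

For $(\lambda, \chi) \in \widehat\Lambda^+_{L'}(L'/K^\sharp)$, let $\widetilde\lambda = \sum_{\alpha \in \Pi_L} \langle \lambda, \alpha^\vee \rangle \varpi_\alpha \in \mathfrak X(T)$.
The group $CK = CK^\sharp$ acts on the nonzero space $[V_L(\widetilde\lambda)^*]^{(K^\sharp)}_\chi$ by the character equal to $-\widetilde\lambda$ on $C$ and to $\chi$ on~$K^\sharp$.
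Let $\widetilde\chi$ be the restriction of this character to~$K$, and set
\[
\Xi_2 = \{ (\widetilde\lambda, \widetilde\chi) \mid (\lambda, \chi) \text{ is indecomposable in } \widehat\Lambda^+_{L'}(L'/K^\sharp) \}.
\]

\begin{theorem}[{see \cite[Theorems~3.15 and 4.1--4.3]{Avd21}}] \label{thm_12}
The sets $\Xi_1$ and $\Xi_2$ are disjoint subsets of~$\Xi$.
The monoids $\widehat\Lambda^+_{L'}(L'/K^\sharp)$ and $\Gamma$ are free, $\Lambda = \iota^{-1}(\ZZ\Gamma)$, and
\[
\rk \widehat\Lambda^+ = |\Pi \setminus \Pi_L| + \rk \widehat\Lambda^+_{L'}(L'/K^\sharp) + \rk \Gamma.
\]
\end{theorem}

Write $\Xi_{12} = \Xi_1 \cup \Xi_2$ and $\Xi_3 = \Xi \setminus \Xi_{12}$, and let $\Xi'_3$ be the basis of~$\Gamma$.
For $\mu \in \Xi'_3$, choose any $\widetilde\mu \in \iota^{-1}(\mu)$, and for $\lambda \in \Lambda$ let $\rho_\mu(\lambda)$ be the coefficient of $\mu$ in~$\iota(\lambda)$.
For $\alpha \in \Pi$ put
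\[
\Xi(\alpha) = \{ \Omega \in \Xi \mid \langle \Omega, \alpha^\vee \rangle > 0 \}, \qquad \Xi_{12}(\alpha) = \Xi(\alpha) \cap \Xi_{12}.
\]
Let $\Pi_{12}$ be the set of $\alpha \in \Pi$ with $\Xi_{12}(\alpha) \ne \varnothing$.
For such $\alpha$ we set $\delta(\mu, \alpha) = 1$ if the three conditions
\[
\alpha \in \Sigma, \qquad |\Xi_{12}(\alpha)| = 1, \qquad \rho_\mu(\alpha) = 1
\]
all hold, and $\delta(\mu, \alpha) = 0$ otherwise.

\begin{theorem}[{\cite[Theorem~4.5]{Avd21}}] \label{thm_3}
The set $\Xi_3$ has the following description.
\begin{enumerate}
\item
There is a bijection $\Xi'_3 \to \Xi_3$, $\mu \mapsto \Omega_\mu$, such that
\[
\Omega_\mu = (\widetilde\mu, 0) + \sum_{\Omega \in \Xi_{12}} a_{\mu,\Omega}\, \Omega \quad \text{with } a_{\mu,\Omega} \in \ZZ.
\]
\item
The integers $a_{\mu,\Omega}$ solve the linear equations $\langle \Omega_\mu, \alpha^\vee \rangle = \delta(\mu, \alpha)$, $\alpha \in \Pi_{12}$.
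\item
If no proper parabolic subgroup of $L$ contains~$K$, these equations have no other solution.
\end{enumerate}
\end{theorem}

\section{Tools}
\label{sect_tools}

The subgroup $P$ plays no role in this section.
Fix $\alpha \in \Pi$ and put
\[
Y = e_{-\alpha}, \qquad m_\alpha = \sum_{\Omega \in \Xi} \langle \Omega, \alpha^\vee \rangle.
\]
The terms of this sum are nonnegative integers.

\subsection{The Hessian}

Let $f \in \CC[G]$ be a semiinvariant of biweight $\Omega$ and let $m = \langle \Omega, \alpha^\vee \rangle$.
As $f$ is a highest-weight vector,
\begin{equation} \label{eqn_sl2}
\begin{gathered}
e_\alpha f = 0, \qquad e_\alpha Yf = mf, \qquad e_\alpha Y^2 f = 2(m-1)Yf, \\
e_\beta Y^k f = 0 \quad \text{for } \beta \in \Pi \setminus \{\alpha\},\ k \ge 0.
\end{gathered}
\end{equation}
Moreover,
\begin{equation} \label{eqn_nondiv}
\text{if } m > 0, \text{ then } f \text{ does not divide } Yf.
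\end{equation}
Indeed, if $f$ divides~$Yf$, then for every $x \in G$ the polynomial $t \mapsto f(\exp(-tY)x)$ divides its own derivative and so is constant.
This gives $Yf = 0$, whence $m = 0$ by~(\ref{eqn_sl2}).

\begin{proposition} \label{prop_Hessian}
If $m_\alpha \ge 2$, then $m_\alpha = 2$ and
\begin{equation} \label{eqn_key}
(2\alpha, 0) = 2 \sum_{\Omega \in \Xi(\alpha)} \Omega \; - \sum_{\Omega \in \Xi \setminus \Xi(\alpha)} n_\Omega\, \Omega \quad \text{with } n_\Omega \in \ZZ^+.
\end{equation}
\end{proposition}

\begin{proof}
Put $m = m_\alpha$ and
\[
f = \prod_{\Omega \in \Xi(\alpha)} f_\Omega, \qquad h = (m-1)(Yf)^2 - m f\, Y^2 f.
\]
Suppose that $f_\Omega$ divides $h$ for some $\Omega \in \Xi(\alpha)$.
Since $m \ne 1$ and $f_\Omega$ is squarefree, it then divides~$Yf$.
By the Leibniz rule it divides $(f/f_\Omega)\, Yf_\Omega$, and hence $Yf_\Omega$, contrary to~(\ref{eqn_nondiv}).
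So no such $f_\Omega$ divides~$h$; in particular, $h \ne 0$.

By~(\ref{eqn_sl2}), every $e_\beta$ with $\beta \in \Pi$ annihilates~$h$.
Thus $h$ is a regular semiinvariant of biweight $2\sum_{\Omega \in \Xi(\alpha)} \Omega - (2\alpha, 0)$.
By Lemma~\ref{lemma_free}, it is proportional to a monomial in the $f_\Omega$ with $\Omega \notin \Xi(\alpha)$, which is~(\ref{eqn_key}).
Pairing (\ref{eqn_key}) with $\alpha^\vee$ gives $4 = 2m_\alpha$.
\end{proof}

\subsection{Two estimates for invariant valuations}

\begin{proposition} \label{prop_curve}
One has $\Sigma \subset \QQ^+\Pi$.
If $\alpha \in \Sigma$, then $m_\alpha \ge 2$.
\end{proposition}

\begin{proof}
Take a dominant cocharacter $\gamma \colon \CC^\times \to T$ and a point $x \in G$.
For nonzero $f \in \CC[G]$, regard $(g,t) \mapsto f(g\gamma(t)x)$ as a nonzero Laurent polynomial in $t$ over the domain~$\CC[G]$, and let $v(f)$ be its order at $t = 0$.
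This defines a valuation of $\CC(G)$ that is invariant under left translations, so it restricts to an invariant valuation of~$\CC(G/H)$.

By construction, $v(f)$ is the minimum of $\ord_{t=0} F(\gamma(t)x)$ over all $F$ in the $G$-module generated by~$f$, and it suffices to let $F$ run over weight vectors.
If $F$ has weight~$\nu$, then $F(\gamma(t)x) = t^{-\langle \nu, \gamma \rangle} F(x)$.
For $\Omega \in \Xi$, the module generated by $f_\Omega$ is simple with highest-weight vector~$f_\Omega$.
Therefore
\begin{align*}
v(f_\Omega) &= -\langle \Omega, \gamma \rangle && \text{if } f_\Omega(x) \ne 0, \\
v(f_\Omega) &\ge -\langle \Omega, \gamma \rangle + \min_{\beta \in \Pi} \langle \beta, \gamma \rangle && \text{if } f_\Omega(x) = 0.
\end{align*}

First choose $x$ at which no $f_\Omega$ vanishes.
For $\sigma \in \Sigma$, formulas (\ref{eqn_rho}) and~(\ref{eqn_Sigma}) give $0 \ge v(f_\sigma) = -\langle \sigma, \gamma \rangle$.
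This holds for all dominant~$\gamma$, so $\sigma \in \QQ^+\Pi$.

Now let $\alpha \in \Sigma$ and let $\Omega \in \Xi$ satisfy $\rho_\Omega(\alpha) > 0$.
By coprimality, there is a zero $x$ of $f_\Omega$ at which no $f_{\Omega'}$ with $\Omega' \ne \Omega$ vanishes.
Let $\gamma$ be the sum of the positive coroots, so that $\langle \beta, \gamma \rangle = 2$ for all $\beta \in \Pi$.
Then
\[
0 \ge v(f_\alpha) \ge -\langle \alpha, \gamma \rangle + 2\rho_\Omega(\alpha) = 2(\rho_\Omega(\alpha) - 1).
\]
Hence $\rho_\Omega(\alpha) \le 1$ for all $\Omega \in \Xi$, and $2 = \langle \alpha, \alpha^\vee \rangle = \sum_\Omega \rho_\Omega(\alpha) \langle \Omega, \alpha^\vee \rangle \le m_\alpha$.
\end{proof}

\begin{proposition} \label{prop_two}
If $|\Xi(\alpha)| \ge 2$, then $\alpha \in \Sigma$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop_Hessian}, $\Xi(\alpha) = \{\Omega_1, \Omega_2\}$ with $\langle \Omega_i, \alpha^\vee \rangle = 1$.
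Put $f_i = f_{\Omega_i}$ and
\[
z = \frac{Yf_1}{f_1} - \frac{Yf_2}{f_2}.
\]
Since $f_1, f_2$ are coprime, (\ref{eqn_nondiv}) shows that $z \ne 0$.
By~(\ref{eqn_sl2}), every $e_\beta$ with $\beta \in \Pi$ annihilates~$z$, so $z$ is a semiinvariant of biweight $(-\alpha, 0)$.
Thus $\alpha \in \Lambda$, and $\alpha$ is primitive in $\Lambda$ because $\rho_{\Omega_1}(\alpha) = 1$ by~(\ref{eqn_key}).

Let $v$ be an invariant valuation.
The functions $(gf_i)/f_i$ lie in $\CC(G/H)$, and the invariance of $v$ makes $g \mapsto v((gf_i)/f_i)$ a homomorphism $G \to \QQ$.
It is zero since $G = G'$.
As $Yf_i$ is a linear combination of translates of~$f_i$, we get $v(Yf_i/f_i) \ge 0$.
So $v(f_\alpha) = -v(z) \le 0$, and $\alpha \in \QQ^+\Sigma$ by~(\ref{eqn_Sigma}).
Since $\Sigma \subset \QQ^+\Pi$, some spherical root is a positive multiple of~$\alpha$.
Both are primitive, so they coincide.
\end{proof}

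\section{Proofs of the main results}
\label{sect_proofs}

\subsection{Preparations}

\begin{lemma} \label{lemma_induced}
The map $(\Omega, (\lambda, \chi)) \mapsto \Omega + (\widetilde\lambda, \widetilde\chi)$ is an isomorphism of monoids
\[
\ZZ^+\Xi_1 \times \widehat\Lambda^+_{L'}(L'/K^\sharp) \to \widehat\Lambda^+_G(G/KP_u).
\]
In particular, the indecomposable elements of the target form the disjoint union of $\Xi_1$ and~$\Xi_2$.
\end{lemma}

\begin{proof}
The map is additive.
A dominant weight $\nu$ of $G$ is uniquely a sum $\eta + \widetilde\lambda$, where $\eta \in \ZZ^+\{ \varpi_\alpha \mid \alpha \notin \Pi_L \}$ and $\lambda$ is a dominant weight of~$L'$.
The $KP_u$-eigenvectors in $V_G(\nu)^*$ are the $K$-eigenvectors in its subspace of $P_u$-invariants.
This subspace is the simple $L$-module of lowest weight~$-\nu$, that is, $V_L(\widetilde\lambda)^*$ twisted by the character~$-\eta$.
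As $C$ acts on it by scalars and $CK = CK^\sharp$, the groups $K^\sharp$ and $K$ have the same eigenspaces there, the weight $\chi$ of $K^\sharp$ corresponding to the weight $\widetilde\chi - \eta|_K$ of~$K$.
Bijectivity now follows from~(\ref{eqn_PW}).
\end{proof}

Consider the surjective homomorphism
\[
r \colon \mathfrak X(B) \times \mathfrak X(K) \to \mathfrak X(B_S), \qquad r(\lambda, \chi) = \iota(\lambda) + \chi|_{B_S}.
\]

\begin{proposition} \label{prop_r}
One has $\Xi_{12} \subset \Xi$ and $\Ker r = \ZZ\Xi_{12}$, and $r$ maps $\ZZ^+\Xi_3$ isomorphically onto~$\Gamma$.
\end{proposition}

\begin{proof}
The set $O = BP_uK$ is an orbit of $B \times P_uK$ in~$G$.
It is open, because $\mathfrak b + \mathfrak p_u + \mathfrak k = \mathfrak g$ by~(\ref{eqn_position}).
The map $(b,p) \mapsto b^{-1}p$ identifies $O$ with the quotient of $B \times P_uK$ by the diagonal left action of $B \cap P_uK = B_S$.
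We compute in two ways the monoid $M$ of biweights of the semiinvariants that are regular on~$O$.

Such a semiinvariant $f$ of biweight $(\lambda, \chi)$ is given by
\begin{equation} \label{eqn_extension}
f(b^{-1}uk) = \lambda(b)\chi(k)\varphi(u) \qquad (b \in B,\ u \in P_u,\ k \in K),
\end{equation}
where $\varphi = f|_{P_u}$ is a nonzero element of $\CC[P_u/H_u]$.
Conversely, take any $(\lambda, \chi)$ and any nonzero $\varphi \in \CC[P_u/H_u]$.
An element $s \in B_S$ acts by $(b,u,k) \mapsto (sb, sus^{-1}, sk)$.
So the right-hand side of (\ref{eqn_extension}) descends to a regular function on $O$ if and only if $\varphi(s^{-1}us) = \lambda(s)\chi(s)\varphi(u)$ for all $s$ and~$u$, that is, $\varphi$ is a $B_S$-eigenvector of weight $r(\lambda, \chi)$.
The resulting function is a semiinvariant of biweight $(\lambda,\chi)$, as $K$ normalizes~$H_u$.
By Lemma~\ref{lemma_Gamma}, $M = r^{-1}(\Gamma)$.

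On the other hand, let $\Xi_0$ be the set of $\Omega \in \Xi$ such that $f_\Omega$ has no zero in~$O$.
A Laurent monomial in the $f_\Omega$ is regular on $O$ exactly when its exponents outside $\Xi_0$ are nonnegative.
Hence
\begin{equation} \label{eqn_M}
r^{-1}(\Gamma) = M = \ZZ\Xi_0 \oplus \ZZ^+(\Xi \setminus \Xi_0).
\end{equation}

Since $P_u$ is an affine space, the function $f$ in (\ref{eqn_extension}) has no zero in $O$ if and only if $\varphi$ is constant, that is, $f$ is right $P_u$-invariant.
This has two consequences.
First, $\ZZ^+\Xi_0 = \widehat\Lambda^+_G(G/KP_u)$, so $\Xi_0 = \Xi_{12}$ by Lemma~\ref{lemma_induced}.
Second, $\Xi_0 \subset \Ker r$, because a constant has weight zero.
But $\Ker r$ is a group contained in the monoid~(\ref{eqn_M}), so it lies in~$\ZZ\Xi_0$.
Thus $\Ker r = \ZZ\Xi_{12}$, and the last assertion follows from (\ref{eqn_M}) and the surjectivity of~$r$.
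\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_12}}]
By Lemma~\ref{lemma_induced} and Proposition~\ref{prop_r}, $\Xi$ is the disjoint union of $\Xi_1$, $\Xi_2$, $\Xi_3$, and $\widehat\Lambda^+_{L'}(L'/K^\sharp) \simeq \ZZ^+\Xi_2$, $\Gamma \simeq \ZZ^+\Xi_3$.
This gives the freeness and the rank formula.
The proposition also gives $\ZZ\Xi = r^{-1}(\ZZ\Gamma)$, whence $\Lambda = \iota^{-1}(\ZZ\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_3}}]
(a)
By Proposition~\ref{prop_r}, $r$ restricts to a bijection $\Xi_3 \to \Xi'_3$.
Let $\mu \mapsto \Omega_\mu$ be its inverse.
Then $\Omega_\mu - (\widetilde\mu, 0) \in \Ker r = \ZZ\Xi_{12}$.

(b)
Applying $r$ to the first formula in (\ref{eqn_rho}) shows that $\rho_\mu = \rho_{\Omega_\mu}$.
Let $\alpha \in \Pi_{12}$ and $c = \langle \Omega_\mu, \alpha^\vee \rangle \in \ZZ^+$.

Suppose $c > 0$.
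Then $\Xi(\alpha)$ contains $\Omega_\mu$ as well as the nonempty set $\Xi_{12}(\alpha)$, so $\alpha \in \Sigma$ by Proposition~\ref{prop_two}.
Proposition~\ref{prop_Hessian} gives $m_\alpha = 2$, which forces $c = |\Xi_{12}(\alpha)| = 1$, and (\ref{eqn_key}) gives $\rho_\mu(\alpha) = 1$.
Thus $\delta(\mu, \alpha) = 1 = c$.

Suppose $c = 0$.
If $\alpha \notin \Sigma$, then $\delta(\mu, \alpha) = 0$ by definition.
If $\alpha \in \Sigma$, then $m_\alpha \ge 2$ by Proposition~\ref{prop_curve}, so (\ref{eqn_key}) holds.
As $\Omega_\mu \notin \Xi(\alpha)$, it gives $\rho_\mu(\alpha) \le 0$, and again $\delta(\mu, \alpha) = 0$.

(c)
The system has integer coefficients, so it suffices to show that an integer solution $(b_\Omega)_{\Omega \in \Xi_{12}}$ of the homogeneous system is zero.
The element $\sum b_\Omega \Omega$ pairs to zero with $\alpha^\vee$ for $\alpha \in \Pi_{12}$ by assumption, and for the other simple roots by the definition of~$\Pi_{12}$.
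So it equals $(0, \chi)$ for some $\chi \in \mathfrak X(K)$, and $\chi|_{B_S} = r(0,\chi) = 0$.

The centralizer in $L$ of the torus $Z(K)^0$ contains $K$ and is a Levi subgroup of a parabolic subgroup of~$L$.
By hypothesis it is all of~$L$, so $Z(K)^0 \subset C \cap K \subset B_S$.
Hence the $K$-invariant linear form $d\chi$ on $\mathfrak k$ vanishes on the Lie algebra of~$Z(K)$, which is the space of $K$-invariants in~$\mathfrak k$.
By complete reducibility $d\chi = 0$, so $\chi$ has finite order.
The linear independence of $\Xi$ now forces all $b_\Omega$ to vanish.
\end{proof}

\section{Concluding remarks}
\label{sect_remarks}

Since $\Ker r = \ZZ\Xi_{12}$, the first paragraph of the proof of~(c) identifies the integer solutions of the homogeneous system with the characters of $K$ that are trivial on~$B_S$.
So, for any~$K$, the system in Theorem~\ref{thm_3}(b) has a unique solution if and only if the restriction map $\mathfrak X(K) \to \mathfrak X(B_S)$ is injective.

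The arguments of \S\,\ref{sect_tools} also lead to (F1)--(F3) in full.
In the usual dictionary, $f_\Omega$ is the equation of the preimage in $G$ of a color, $\rho_\Omega$ is the linear form of that color on~$\Lambda$, and $\Xi(\alpha)$ corresponds to the colors moved by~$\alpha$.
After Propositions~\ref{prop_Hessian}--\ref{prop_two}, it remains to exclude one case that did not matter above: $\alpha \in \Sigma$ and $\Xi(\alpha) = \{\Omega\}$ with $\langle \Omega, \alpha^\vee \rangle = 2$.
In this case $\alpha \in \Lambda$, so all coefficients in (\ref{eqn_key}) are even.
The Hessian of $f = f_\Omega$ is then the square of a regular semiinvariant $w$ of biweight $\Omega - (\alpha, 0)$, and we have
\[
(Yf - w)(Yf + w) = 2f\,Y^2f, \qquad Yw = 0.
\]
Both factors on the left are $H$-eigenvectors, and $H$ permutes the components of the divisor of $f$ transitively.
So $f$ divides one of these factors.
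Yet along a curve $t \mapsto \exp(-tY)x$ with $(Y^2f)(x) \ne 0$, the function $f$ has degree $2$ and both factors have degree~$1$, a contradiction.

\end{document}
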